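\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dwp}{d_{\mathcal{W}_p}}
\newcommand{\dwt}{d_{\mathcal{W}_2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Conf}{Conf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isometric embeddings of Wasserstein spaces]{Isometric embeddings between Wasserstein spaces over Riemannian manifolds}
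\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the distance preserving maps $\Phi:\W_p(M)\to\W_p(N)$, where $M$ and $N$ are complete Riemannian manifolds, $\dim M\geq2$ and $1<p<\infty$. Surjectivity is not assumed. First, we show that $\Phi$ is affine if $p\neq2$. If $p=2$, then $\Phi$ is a polynomial in the measure, of degree at most $\dim N/\dim M$, whose coefficients may depend on the barycenter in the Euclidean factor of $M$. The bound on the degree is sharp. In the second part we draw geometric consequences. Up to scale, $\W_p(M)$ embeds into $\W_p(N)$ exactly when a closed subset of $N$ fibers over $M$ with equidistant probability measures on the fibers. In equal dimensions all embeddings come from finite Riemannian coverings $N\to M$ and, for $p=2$, motions of the barycenter. Finally, we list all isometric embeddings of $\W_p(\R^n)$ into $\W_p(\R^m)$ for $n\geq 2$.
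\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: motivation and main results}

Optimal transport attaches to a complete separable metric space $X$ its $p$-Wasserstein space $\W_p(X)$. Much of the geometry of $X$ can be read off from this space, as in the theory of Lott and Villani \cite{LV}. Kloeckner \cite{K} began to study it as a metric space in its own right, with two guiding problems: to find its symmetries, and to decide what embeds into it.

A great deal is now known about the first problem. Kloeckner found that $\W_2(\R^n)$ has isometries that are not induced by isometries of $\R^n$, such as rotating every measure about its barycenter. The same happens for other spaces with a Euclidean factor \cite{CGKS}. In contrast, isometries are induced by the base space for $p=2$ in negative and in positive curvature \cite{BK2,SR}, for $p\neq2$ over Hilbert spaces \cite{GTV2}, and over generic compact spaces \cite{BSTV}. Lenze \cite{L} recently determined all surjective isometries between quadratic Wasserstein spaces over Riemannian manifolds. Such results typically rest on a metric characterization of Dirac masses, and it is surjectivity that makes such a characterization usable.

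Without surjectivity, Dirac masses can be sent to diffuse measures, and far less is known. Geh\'er, Titkos and Virosztek described the isometric self-embeddings over discrete spaces \cite{GTV0}, over the interval, and over the line for $p>1$, $p\neq2$ \cite{GTV1}. In the last two cases they use quantile functions. For the Heisenberg group, Balogh, Titkos and Virosztek \cite{BTV} proved isometric rigidity and, by computing the metric rank, showed that $\W_p(\R^k)$ and $\W_p(\HH^k)$ embed into $\W_p(\HH^n)$ precisely for $k\leq n$. Their paper is our starting point. It leads to the general question: \emph{when does one Wasserstein space embed isometrically into another, and what are the embeddings?} To our knowledge, the embeddings have not been described even for maps of $\W_2(\R^2)$ into itself.

We address this question for Riemannian manifolds. Throughout the paper, $1<p<\infty$, the manifolds $M$ and $N$ are smooth, complete, connected and without boundary, and
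\[
n:=\dim M\geq2,\qquad r:=\lfloor \dim N/\dim M\rfloor .
\]
Write $M=M_0\times\R^l$ with $l\geq0$ maximal, and let $\bary(\mu)\in\R^l$ be the barycenter of the $\R^l$-marginal of $\mu$. We call $\Phi:\W_p(M)\to\W_p(N)$ \emph{polynomial of degree at most $k$} if
\[
\Phi(\mu)=\int_{M^k}K(x_1,\dots,x_k)\dd\mu(x_1)\cdots\dd\mu(x_k)
\]
for a Markov kernel $K$ from $M^k$ to $N$. If $k=1$, that is, if $\Phi(\mu)=\int\Phi(\delta_x)\dd\mu(x)$, we call $\Phi$ \emph{affine}. Our main result is a non-surjective theorem of Mazur--Ulam type.

\begin{theorem}\label{main}
Let $\Phi:\W_p(M)\to\W_p(N)$ be an isometric embedding. Then $\dim N\geq\dim M$, and the following hold.
\begin{itemize}
\item[(a)] If $p\neq2$, then $\Phi$ is affine.
\item[(b)] If $p=2$ and $l=0$, then $\Phi$ is polynomial of degree at most $r$.
\item[(c)] If $p=2$ and $l>0$, then $\Phi(\mu)=\Phi_{\bary(\mu)}(\mu)$, where each $\Phi_w:\W_2(M)\to\W_2(N)$, $w\in\R^l$, is a polynomial isometric embedding of degree at most $r$.
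\end{itemize}
\end{theorem}

The degree bound is attained by $\mu\mapsto\mu^{\otimes r}$, where $N=M^r$ and distances in $N$ are divided by $\sqrt r$. Kloeckner's rotations show that the barycenter in (c) is needed. The assumption $n\geq 2$ is needed too, since adding a fixed quantile function gives non-affine self-embeddings of $\W_p(\R)$ \cite{GTV1}.

Next we decide when an embedding exists. A \emph{measured fibration} over $M$ in $N$, of ratio $\lambda>0$, consists of a closed set $E\subseteq N$, a map $\pi:E\to M$, and measures $\kappa_x\in\W_p(N)$ supported in $\pi^{-1}(x)$ for $x\in M$, such that
\[
\lambda\, d(\pi(z),\pi(z'))\leq d(z,z')\qquad\text{and}\qquad \dwp(\kappa_x,\kappa_y)\leq\lambda\, d(x,y).
\]
Its \emph{pull-back} $\pi^*\mu:=\int\kappa_x\dd\mu(x)$ multiplies distances by $\lambda$. Indeed, the upper bound follows from the convexity of $\dwp^p$, and the lower bound from $\pi_\#\pi^*\mu=\mu$. This construction is known from quotients by compact groups \cite{LV} and metric measure foliations \cite{GKMS,Kaz}. The new statement is its converse.

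\begin{theorem}\label{fibration}
There is a map $\W_p(M)\to\W_p(N)$ that multiplies all distances by a positive constant if and only if there is a measured fibration over $M$ in $N$. Moreover, every affine isometric embedding is a mixture $\int\Phi^\theta\dd P(\theta)$, where $P$ is a probability measure and each $\Phi^\theta$ is constant or is the pull-back by a measured fibration.
\end{theorem}

In two basic situations we obtain complete lists. A finite Riemannian covering, with the uniform measures on its fibers, is a measured fibration of ratio one. We write $\mu+w$ for the translate of $\mu$ by a vector $w$ of the Euclidean factor.

\begin{theorem}\label{covering}
Let $\dim M=\dim N$. If $p\neq2$, the isometric embeddings $\W_p(M)\to\W_p(N)$ are exactly the maps $\pi^*$, where $\pi:N\to M$ is a finite Riemannian covering. If $p=2$, they are exactly the maps
\[
\mu\mapsto\pi^*\big(\mu-\bary(\mu)\big)+R\bary(\mu),
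\]
where $\pi$ is as before and $R$ is a linear isometric embedding of $\R^l$ into the maximal Euclidean factor of $N$.
\end{theorem}

In particular, if $M$ is simply connected or has finite volume, then every isometric self-embedding of $\W_p(M)$ is onto. For surjective maps and $p=2$ we recover the main results of \cite{L} in dimensions at least two.

For the last theorem, call a set $\mathcal C$ of linear maps $\R^n\to\R^m$ \emph{acute} if $a^Tb$ is a non-negative multiple of the identity for all $a,b\in\mathcal C$.

\begin{theorem}\label{euclid}
Let $n\geq2$ and $r=\lfloor m/n\rfloor$. The isometric embeddings $\W_2(\R^n)\to\W_2(\R^m)$ are exactly the maps
\begin{equation}\label{eq:euclid}
\Phi(\mu)=\Law\Big(Z+R\bary(\mu)+\sum_{j=1}^r\beta_j\big(X_j-\bary(\mu)\big)\Big),
\end{equation}
where $X_1,\dots,X_r$ are independent samples of $\mu$, independent of $(Z,\beta_1,\dots,\beta_r)$, and
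\begin{itemize}
\item[(i)] $R$ and $U$ are fixed linear isometric embeddings $\R^n\to\R^m$;
\item[(ii)] the $\beta_j$ are random elements of an acute set $\mathcal C$, with $\sum_j\beta_j=U$ and $\beta_i^T\beta_j=0$ for $i\neq j$;
\item[(iii)] $Z$ is a square integrable random vector, and $a^TZ$ is almost surely constant for each $a\in\mathcal C$.
\end{itemize}
For $p\neq2$, the isometric embeddings $\W_p(\R^n)\to\W_p(\R^m)$ are exactly the maps $\mu\mapsto g_\#(\mu\otimes\nu)$, where $\nu\in\W_p(\R^{m-n})$ and $g$ is an isometry of $\R^m$.
\end{theorem}

Here is the idea of the proofs. Instead of looking for the images of Dirac masses, we differentiate $\Phi$ along measures with $k$ equal atoms. For $p\neq2$, different atoms move disjoint parts of the image. For $p=2$, we let the atoms collide and use the symmetry that permutes them. It forces each particle of the image to follow at most $r$ atoms, in orthogonal directions, apart from a drift that depends on the mean of all the atoms. Tracking the mass that stays at rest when an atom splits, we show that this drift produces affine functions on $M$. Hence it comes from the Euclidean factor.

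We do not treat $p=1$ or non-Riemannian base spaces such as the one in \cite{BTV}. Also, outside Theorems \ref{covering} and \ref{euclid}, we do not determine which kernels or mixtures give isometric embeddings.

\section{Preliminaries: notation and basic facts}

The space $\W_p(N)$ consists of the Borel probability measures on $N$ with finite $p$-th moment, and $\dwp^p(\mu,\nu)$ is the least value of $\E\, d^p(X,Y)$ over all couplings $(X,Y)$ of $\mu$ and $\nu$. Geodesics in $\W_p(N)$ are minimizing and have constant speed, possibly zero. Geodesics in a manifold need not be minimizing. A vector $v\in T_xM$ is \emph{minimal} if $d(x,\exp_xv)=|v|$. We use the following facts from \cite[Theorem 5.10 and its proof, Corollary 7.22]{V}.

\begin{itemize}
\item[(F1)] A coupling is optimal if and only if its support is cyclically monotone for the cost $d^p$. For every cyclically monotone set $C$ there are real functions $a,b$ on its two projections such that $b(y)-a(x)\leq d^p(x,y)$, with equality on $C$.
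\item[(F2)] The geodesic segments in $\W_p(N)$ are exactly the curves $t\mapsto\Law(\gamma_t)$, where $\gamma$ is a random minimizing geodesic whose endpoints form an optimal coupling of two elements of $\W_p(N)$.
\end{itemize}
By (F1), a measure dominated by a multiple of an optimal coupling is optimal between its own marginals.

For $z\in N$ and $a,u\in T_zN$ ranging in compact sets we have
\begin{equation}\label{eq:first}
d^2(\exp_zu,\exp_za)\leq|a|^2-2\ip{a}{u}+C|u|^2.
\end{equation}
This is the first variation formula for the energy of the curve $t\mapsto\exp_z((1-t)u+ta)$.

Let $\eta,\eta'$ be $p$-integrable random tangent vectors with the same foot $Z$, where $\Law(Z)\in\W_p(N)$. Since $d(\exp_Zt\eta,\exp_Zt\eta')\leq t(|\eta|+|\eta'|)$, dominated convergence gives
\begin{equation}\label{eq:blowup}
\limsup_{t\downarrow0}\,t^{-p}\,\dwp^p\big(\Law(\exp_Zt\eta),\Law(\exp_Zt\eta')\big)\leq\E|\eta-\eta'|^p .
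\end{equation}
We always have $\dwp^p(\Law(Z),\Law(\exp_Z\eta))\leq\E|\eta|^p$, and we call $\eta$ \emph{optimal} in case of equality. Then $(Z,\exp_Z\eta)$ is an optimal coupling and $\eta$ is almost surely minimal. For an event $G$, the symbol $\Law(Z;G)$ denotes the measure $S\mapsto\mathbb P(\{Z\in S\}\cap G)$.

A vector field $\zeta\in L^p(\nu)$ is \emph{divergence free} if $\int\ip{\nabla\varphi}{\zeta}\dd\nu=0$ for all $\varphi\in C_c^\infty(N)$. A linear map $\beta$ is \emph{conformal} if $\beta^T\beta=\lambda^2\,\mathrm{Id}$ for some $\lambda\geq0$, which we call its ratio. Equivalently, $\beta$ preserves orthogonality.

For $x\in M^k$ and $v\in T_xM^k$ put
\[
[x]:=\frac1k\sum_{i=1}^k\delta_{x_i},\qquad \|v\|^p:=\frac1k\sum_{i=1}^k|v_i|^p .
\]
Let $\Conf_k(M)\subseteq M^k$ be the set of tuples of distinct points. It is connected because $n\geq2$. The measures $[x]$ with $x\in\Conf_k(M)$, $k\geq1$, are dense in $\W_p(M)$. The distance of $[x]$ and $[y]$ is attained by a permutation. Hence near each point of $\Conf_k(M)$ the map $x\mapsto[x]$ sends a geodesic with velocity $v$ to a geodesic of speed $\|v\|$.

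A continuous function on a manifold is \emph{affine} if it is affine along every geodesic. By Innami's theorem \cite{I}, a complete Riemannian manifold with a non-constant affine function splits off a line isometrically. So affine functions on $M=M_0\times\R^l$ depend only on the second coordinate. Expanding the square gives
\begin{equation}\label{eq:split}
\dwt^2(\mu+w,\mu'+w')=\dwt^2(\mu,\mu')+|w-w'|^2\qquad\text{if }\bary(\mu)=\bary(\mu').
\end{equation}
We fix $o_0\in M_0$ and identify $\R^l$ with $\{o_0\}\times\R^l$. The next lemma allows us to prescribe barycenters by adding a little mass far away.

\begin{lemma}\label{extension}
Let $p=2$, let $\Pi$ be a finitely supported optimal coupling on $M\times M$, and let $w,w'\in\R^l$ and $0<\ep<1$. There is a finitely supported optimal coupling $\Pi'\geq(1-\ep)\Pi$ whose marginals have barycenters $w$ and $w'$.
\end{lemma}

\begin{proof}
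Assume $l>0$. Let $\Lambda$ consist of the pairs $(e,e)$ and $(2e,3e)$, where $\pm e$ runs over the standard basis of $\R^l$. The set $\Lambda\cup\{(0,0)\}$ lies on the graph of the gradient of a strictly convex radial function. So shifting the targets along any non-constant cycle in this set strictly increases the cost. There are finitely many cycles without repetition in $\supp\Pi\cup t\Lambda$. Dividing their costs by $t^2$, we see that this set is cyclically monotone for large $t$. The convex hull of $\Lambda$ is a neighborhood of the origin in $\R^{2l}$. Hence, for large $t$, we obtain the required barycenters by adding to $(1-\ep)\Pi$ a suitable measure of mass $\ep$ on $t\Lambda$.
\end{proof}

\section{Velocity fields of geodesics in $\W_p(N)$}

We start with the velocity of a geodesic at an interior time. For $p=2$ the next lemma is essentially known, see \cite{G,L}. We give a proof that covers all $p$ and needs no curvature bound.

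\begin{lemma}\label{velocity}
Let $(\nu_t)_{|t|\leq\delta}$ be a geodesic in $\W_p(N)$, let $\nu=\nu_0$, and let $q=p/(p-1)$. There is a continuous vector field $\xi$ on $\supp\nu$ with the following properties.
\begin{itemize}
\item[(a)] $\nu_t=(\exp t\xi)_\#\nu$, and $\|\xi\|_{L^p(\nu)}$ is the speed of the geodesic.
\item[(b)] There is a locally Lipschitz function on $N$ that is differentiable at all points of $\supp\nu$, with gradient $|\xi|^{p-2}\xi$ there. This field lies in the $L^q(\nu)$-closure of $\{\nabla\varphi:\varphi\in C_c^\infty(N)\}$.
\item[(c)] Let $\eta$ be a $p$-integrable random tangent vector whose foot $Z$ has law $\nu$. If $\E\ip{\nabla\varphi(Z)}{\eta}=\int\ip{\nabla\varphi}{\xi}\dd\nu$ for all $\varphi\in C_c^\infty(N)$, then $\E|\eta|^p\geq\int|\xi|^p\dd\nu$. Equality holds only if $\eta=\xi(Z)$ almost surely.
\end{itemize}
\end{lemma}

The hypothesis of (c) holds whenever $\nu_t=\Law(\exp_Zt\eta)$. In particular $\xi$ is unique, and we call it the \emph{velocity field}.

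\begin{proof}
Assume $\delta=1$. Let $\Gamma$ be the support of the law of a random geodesic given by (F2). If $\gamma,\tilde\gamma\in\Gamma$ have speeds $c,\tilde c$, then cyclical monotonicity gives
\[
(2c)^p+(2\tilde c)^p\leq d^p(\gamma_{-1},\tilde\gamma_1)+d^p(\tilde\gamma_{-1},\gamma_1)\leq2\big(c+\tilde c+d(\gamma_0,\tilde\gamma_0)\big)^p .
\]
If $\gamma_0=\tilde\gamma_0$, this forces $c=\tilde c$ and shows that the broken geodesic from $\gamma_{-1}$ to $\tilde\gamma_1$ is minimizing, so $\gamma=\tilde\gamma$. For fixed $\tilde\gamma$ it also bounds $c$ in terms of $d(\gamma_0,\tilde\gamma_0)$. Thus $\{\dot\gamma_0:\gamma\in\Gamma\}$ is the closed graph of a locally bounded vector field $\xi$ on $\supp\nu$. This field is continuous and satisfies (a).

By (F1) choose $a,b$ with $b(y)-a(x)\leq2^{1-p}d^p(x,y)$, with equality on the endpoints of each $\gamma\in\Gamma$. Put $\psi(z)=\inf_{\gamma\in\Gamma}\big(a(\gamma_{-1})+d^p(\gamma_{-1},z)\big)$. Since $2^{1-p}d^p(x,y)\leq d^p(x,z)+d^p(z,y)$, we have
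\[
b(\gamma_1)-d^p(z,\gamma_1)\leq\psi(z)\leq a(\gamma_{-1})+d^p(\gamma_{-1},z)\qquad(\gamma\in\Gamma),
\]
with equality at $z=\gamma_0$. Both bounds are differentiable at $\gamma_0$ with gradient $p|\xi|^{p-2}\xi$, so the same is true of $\psi$. For a fixed endpoint $y$ we have $a(x)\geq b(y)-2^{1-p}d^p(x,y)$, and $2^{1-p}<1$. So for $z$ in a bounded set, only $\gamma_{-1}$ in a bounded set matter in the infimum. Hence $\psi$ is locally Lipschitz.

If a compactly supported Lipschitz function is differentiable on $\supp\nu$, then mollification in charts gives functions in $C_c^\infty(N)$ whose gradients converge to its gradient, boundedly and pointwise on $\supp\nu$. Apply this to $\chi_j\,L\tanh(\psi/L)$, where the smooth cut-off functions $\chi_j$ tend to $1$ and $|\nabla\chi_j|\leq1/j$. Letting $j\to\infty$ and then $L\to\infty$ proves (b).

In (c), property (b) yields $\E\ip{|\xi|^{p-2}\xi}{\eta-\xi}=0$, where $\xi=\xi(Z)$. It remains to integrate the inequality $|\eta|^p\geq|\xi|^p+p\ip{|\xi|^{p-2}\xi}{\eta-\xi}$, which is strict unless $\eta=\xi$.
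\end{proof}

\begin{lemma}\label{continuation}
Let $(\nu_t)_{t\in\R}$ be a geodesic near every time, with velocity fields $\xi_t$. Then the time $t$ geodesic flow of $N$ carries the measure $(\xi_0)_\#\nu_0$ on $TN$ to $(\xi_t)_\#\nu_t$. In particular, $\nu_t=(\exp t\xi_0)_\#\nu_0$ for all $t$.
\end{lemma}

\begin{proof}
On a short interval, represent the curve by a random geodesic $\gamma$. By the construction and uniqueness of the velocity field, $(\xi_t)_\#\nu_t=\Law(\dot\gamma_t)$ at interior times. So the image of this measure under the time $-t$ flow is locally constant in $t$.
\end{proof}

\begin{lemma}\label{linear}
Let $F$ be a Lipschitz map from a small convex ball about a point $x$ of a Riemannian manifold to $\W_p(N)$, sending geodesic segments to geodesics. Let $Tv$ be the velocity field of $t\mapsto F(\exp_xtv)$. Then $T$ is homogeneous, and $T(v+w)-Tv-Tw$ is divergence free. If $p=2$, then $T$ is linear.
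\end{lemma}

\begin{proof}
Homogeneity follows from uniqueness. Fix $\varphi\in C_c^\infty(N)$, and put $f(y)=\int\varphi\dd F(y)$ and $s=\min\{p,2\}$. Along a geodesic $\gamma:[0,1]\to N$ of length $\ell$ we have $|\varphi(\gamma_0)+\varphi(\gamma_1)-2\varphi(\gamma_{1/2})|\leq C\ell^s$. Let $y_t$ be the midpoint of $\exp_x2tv$ and $\exp_x2tw$. By (F2),
\[
f(\exp_x2tv)+f(\exp_x2tw)-2f(y_t)=O(t^s).
\]
Now $f$ is Lipschitz and $d(y_t,\exp_xt(v+w))=o(t)$. So the directional derivative of $f$ at $x$, which is $v\mapsto\int\ip{\nabla\varphi}{Tv}\dd F(x)$, is additive. If $p=2$, then $T(v+w)-Tv-Tw$ also lies in the closure of the gradients by Lemma \ref{velocity}(b), so it vanishes.
\end{proof}

The last lemma of this section identifies the mass that stays at rest during a symmetric splitting.

\begin{lemma}\label{rest}
Let $p=2$, and let $\eta$ be an optimal random tangent vector with foot $Z$, such that $\eta$ and $-\eta$ have the same law on $TN$. If a measure $c$ satisfies $c\leq\Law(\exp_Zs\eta)$ for all $s\in[0,1]$, then $c\leq\Law(Z;\eta=0)$.
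\end{lemma}

\begin{proof}
Let $\Gamma\subseteq TN$ be the support of the law of $\eta$. Let $S$ be a compact subset of the projection to $N$ of a compact subset $\Gamma'=-\Gamma'$ of $\Gamma$. Fix $(z,a)\in\Gamma$ with $a\neq0$, and suppose that $z'=\exp_zsa\in S$, where $0<s<1$. Write $z=\exp_{z'}u$ with $|u|=s|a|$. By symmetry there is $(z',a')\in\Gamma'$ with $\ip{a'}{u}\geq0$. Cyclical monotonicity and \eqref{eq:first} give
\[
|a|^2+|a'|^2\leq d^2(z',\exp_za)+d^2(z,\exp_{z'}a')\leq(1-s)^2|a|^2+|a'|^2+Cs^2|a|^2,
\]
with $C$ independent of $s$. This is impossible for small $s$. By dominated convergence,
\[
c(S)\leq\lim_{s\downarrow0}\mathbb P(\exp_Zs\eta\in S)=\mathbb P(Z\in S,\ \eta=0).
\]
As $c\leq\Law(Z)$, the measure $c$ is concentrated on the projection of $\Gamma$. Inner regularity finishes the proof.
\end{proof}

\section{The case $p\neq2$: Proof of Theorem \ref{main}(a)}

In this section $p\neq2$ and $\Phi:\W_p(M)\to\W_p(N)$ is an isometric embedding. For $x\in\Conf_k(M)$, let $T$ be given by Lemma \ref{linear} for the map $y\mapsto\Phi[y]$, and put $\nu=\Phi[x]$. Then $\|Tv\|=\|v\|$, where norms of vector fields are taken in $L^p(\nu)$. By Lemma \ref{velocity}(c), $Tv$ is the unique field of least norm in its class modulo divergence free fields. We combine this with the equality case of Clarkson's inequality, as in Lamperti's theorem \cite{La}, which was applied to the real line in \cite{GTV1}.

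\medskip
\noindent\underline{Step 1.} Let $v,w\in T_xM^k$ be supported on disjoint sets of indices. We claim that $T(v+w)=Tv+Tw$, and that at almost every point one of $Tv$, $Tw$ vanishes. For $p<2$ and vectors $a,b$ in a Euclidean space,
\[
|a+b|^p+|a-b|^p\leq2(|a|^2+|b|^2)^{p/2}\leq2(|a|^p+|b|^p).
\]
For $p>2$ both inequalities are reversed. In either case the second one is strict unless $a=0$ or $b=0$. Note that $\|v\pm w\|^p=\|v\|^p+\|w\|^p$.

If $p<2$, take $a=Tv$ and $b=Tw$. By Lemma \ref{linear} and minimality, $\|a\pm b\|\geq\|v\pm w\|$. If $p>2$, define $a,b$ by $a\pm b=T(v\pm w)$. Then $\|a\|\geq\|v\|$ and $\|b\|\geq\|w\|$ for the same reason. In both cases, integration shows that all these inequalities are equalities. The uniqueness of the field of least norm gives $a=Tv$, $b=Tw$ and $a+b=T(v+w)$, and the claim follows.

\medskip
\noindent\underline{Step 2.} We have $\Phi[\exp_xu]=(\exp Tu)_\#\nu$ for all $u$ in a neighborhood of zero. So for small $v,w$ as in Step 1,
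\[
\Phi[\exp_x(v+w)]+\Phi[x]=\Phi[\exp_xv]+\Phi[\exp_xw].
\]
Fix $\varphi\in C_c^\infty(N)$, and consider the symmetric Lipschitz function $f(x)=\int\varphi\dd\Phi[x]$ on $M^k$. By the last identity, the directional derivatives of $f(x_1,y)$ in $x_1$ are locally constant functions of $y\in\Conf_{k-1}(M\setminus\{x_1\})$. This set is connected, so they are constant. Thus for $y,y'\in\Conf_{k-1}(M)$, the function $f(\cdot,y)-f(\cdot,y')$ has zero derivative off a finite set, and it is constant. By continuity this holds for all $y,y'\in M^{k-1}$.

By symmetry we get $f(x)=\sum_ig(x_i)$ for some function $g$. Evaluating on the diagonal gives $kg(x_1)=\int\varphi\dd\Phi(\delta_{x_1})$. Therefore $\Phi[x]=\frac1k\sum_i\Phi(\delta_{x_i})$, and $\Phi$ is affine by density.

\medskip
The inequality $\dim N\geq\dim M$ is a consequence of the next proposition, which we will use again later.

\begin{proposition}\label{formula-p}
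Let $p\neq2$ and $o\in M$. There are a random point $Z\in N$ and a random conformal map $\beta:T_oM\to T_ZN$, with $\E|\beta v|^p=|v|^p$, such that $\Phi(\delta_{\exp_ov})=\Law(\exp_Z\beta v)$ for all $v\in T_oM$.
\end{proposition}

\begin{proof}
Take $k=1$ and $x=o$. By Lemma \ref{continuation}, $\Phi(\delta_{\exp_ov})=(\exp Tv)_\#\nu$ for all $v$. It suffices to show that $v\mapsto Tv(z)$ is linear and conformal for $z\in F:=\supp\nu$.

Let $v$ be small, and let $Z$ have law $\nu$. Choose $\eta$ uniformly among $0,Tv(Z),-Tv(Z)$. Since $\Phi$ is affine and isometric, $\eta$ is optimal. So for $z,z'\in F$,
\[
|Tv(z)|^p\leq d^p\big(z',\exp_z(\pm Tv(z))\big)+d^p(z,z').
\]
Together with \eqref{eq:first}, this gives $|\ip{Tv(z)}{\exp_z^{-1}z'}|\leq Cd(z,z')^{\min\{p,2\}}$ for $z,z'\in F$ near any point where $Tv\neq0$. By Whitney's $C^1$ extension theorem, near such a point there is a $C^1$ function $u$ with $u=0$ and $\nabla u=Tv$ on $F$. If $\chi$ is smooth and supported near that point, then $\nabla(\chi u)=\chi\,Tv$ on $F$. Consequently every divergence free field is orthogonal to $Tv$ at almost every point. Applied to the continuous field $T(v+w)-Tv-Tw$, this shows that $T$ is linear.

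Finally, let $e,f\in T_oM$ be orthonormal. The measures $[\exp_ote,\exp_o(-te)]$ and $[\exp_otf,\exp_o(-tf)]$ are at distance $\sqrt2\,t+o(t)$. Apply \eqref{eq:blowup} to their images, choosing at each $z$ the better of the two pairings. We get
\[
2^{p/2}\leq\int\min\{|T(e-f)|,|T(e+f)|\}^p\dd\nu .
\]
Since $\|T(e\pm f)\|^p=2^{p/2}$, it follows that $|T(e-f)|=|T(e+f)|$ on $F$. Thus $Te\perp Tf$.
\end{proof}

\section{The case $p=2$: Proof of Theorem \ref{main}(b) and (c)}

In this section $p=2$ and $\Phi$ is an isometric embedding. The proof has three parts. Proposition \ref{formula} expresses $\Phi$ in normal coordinates as a polynomial with a drift $B$. Proposition \ref{drift} shows that the drift sees only the Euclidean factor. Proposition \ref{freeze} shows that the map remains isometric when the drift is removed.

\begin{proposition}\label{formula}
Let $o\in M$. There are a random point $Z\in N$ and random linear maps $B,\beta_1,\dots,\beta_r:T_oM\to T_ZN$ with the following properties. The $\beta_j$ are conformal and have mutually orthogonal ranges. The maps $\sigma:=\sum_j\beta_j$ and $\alpha:=B+\sigma$ satisfy
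\begin{equation}\label{eq:energy}
\E|\sigma v|^2\leq|v|^2,\qquad\E|\alpha v|^2\leq|v|^2 .
\end{equation}
For every $\rho\in\W_2(T_oM)$ with mean $\bar\rho$,
\begin{equation}\label{eq:formula}
\Phi\big((\exp_o)_\#\rho\big)=\Law\Big(\exp_Z\Big(B\bar\rho+\sum_{j=1}^r\beta_jV_j\Big)\Big),
\end{equation}
where the $V_j$ are independent samples of $\rho$, independent of $(Z,B,\beta_1,\dots,\beta_r)$.
\end{proposition}

If $r$ were zero, $\Phi$ would be constant on the measures with $\bar\rho=0$. So the proposition implies $\dim N\geq\dim M$. The form of \eqref{eq:formula} was suggested by Kallenberg's representation of processes with exchangeable increments \cite{Ka}, although we do not use that theorem.

A \emph{model} at $x\in M^k$ consists of a random point $Z\in N$ and random linear maps $A_i:T_{x_i}M\to T_ZN$ such that, with $Av:=\sum_iA_iv_i$,
\begin{itemize}
\item[(M1)] $\Phi[\exp_xv]=\Law(\exp_ZAv)$ for all $v\in T_xM^k$;
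\item[(M2)] $\E|Av|^2\leq\|v\|^2$ for all $v\in T_xM^k$;
\item[(M3)] the law of $(Z,A)$ is invariant under the permutations of indices that fix $x$.
\end{itemize}

\begin{lemma}\label{model}
There is a model at every $x\in M^k$. In any model, almost surely, $A_i-A_j$ is conformal if $x_i=x_j$, and the ranges of $A_i-A_j$ and $A_a-A_b$ are orthogonal if $i,j,a,b$ are distinct and $x_i=x_j=x_a=x_b$.
\end{lemma}

\begin{proof}
The complement of $\Conf_k(M)$ is a finite union of submanifolds of codimension $n\geq2$. Hence for almost every $x$, and then for almost every $v$, the whole geodesic $t\mapsto\exp_xtv$ lies in $\Conf_k(M)$. For such an $x$, let $Z$ have law $\Phi[x]$, and put $Av=Tv(Z)$, with $T$ from Lemma \ref{linear}. Then (M2) holds. Lemma \ref{continuation} gives (M1) for almost every $v$, and hence for all $v$ by continuity.

Approximate an arbitrary $x$ by such points, identifying tangent spaces by parallel transport. By (M2), the laws of the pairs $(Z,A)$ are tight. Any weak limit satisfies (M1) and (M2). A uniformly random relabeling of indices that fixes $x$ gives (M3).

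Now take any model at $x$. Call $v,w$ \emph{aligned} if $\|v-w\|\leq\|v-w\circ\tau\|$ for all permutations $\tau$ that fix $x$. In this case $\dwt([\exp_xtv],[\exp_xtw])=t\|v-w\|+o(t)$. Let $\tau$ be an involution that fixes $x$, and put $A'u=A(u\circ\tau)$. We claim that for aligned $v,w$,
\begin{equation}\label{eq:swap}
Y:=\ip{(A-A')v}{(A-A')w}\geq0\qquad\text{almost surely.}
\end{equation}
Let $A''=A'$ on the event $\{Y<0\}$, and $A''=A$ elsewhere. This event is invariant under the exchange of $A$ and $A'$, so $(Z,A'')$ has the same law as $(Z,A)$. By \eqref{eq:blowup} and the same symmetry,
\[
\|v-w\|^2\leq\E|Av-A''w|^2=\E|A(v-w)|^2+\E\big(Y\mathbf 1_{\{Y<0\}}\big).
\]
Together with (M2), this proves \eqref{eq:swap}.

Write $e\mathbf 1_I$ for the tuple with entry $e$ at the indices in $I$ and zero elsewhere. Take $\tau=(ij)$, $v=e\mathbf 1_{\{i\}}$ and $w=\pm f\mathbf 1_{\{i\}}$ with $e\perp f$. These are aligned, so $(A_i-A_j)e\perp(A_i-A_j)f$. Next take $\tau=(ij)(ab)$, $v=e\mathbf 1_{\{i\}}$ and $w=f\mathbf 1_{\{i,j,a\}}$ with $\ip{e}{f}\geq0$. These are aligned too, so
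\[
\ip{(A_i-A_j)e}{(A_a-A_b)f}\geq0 .
\]
Exchanging $a$ and $b$ gives equality, and replacing $f$ by $-f$ removes the sign condition. In both arguments it is enough to use countably many pairs $e,f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
Take a model at $(o,\dots,o)\in M^k$, with $k>4r+1$. A non-zero conformal map has rank $n$. So by Lemma \ref{model} there cannot be $r+1$ disjoint pairs $\{i,j\}$ with $A_i\neq A_j$. Removing a maximal family of such pairs, we find that at least $k-2r$ of the $A_i$ have a common value $C$. Pair the indices where $A_i\neq C$ with distinct indices where $A_i=C$. This shows that there are at most $r$ exceptional indices, and that the maps $A_i-C$ are conformal with mutually orthogonal ranges.

Choose $(\tau_1,\dots,\tau_r)$ uniformly among the tuples of distinct indices that contain all exceptional ones. Put $\beta_j=A_{\tau_j}-C$ and $B=kC$. Then
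\[
Av=B\Big(\frac1k\sum_iv_i\Big)+\sum_{j=1}^r\beta_jv_{\tau_j}.
\]
By (M3), the tuple $\tau$ is a uniform sample without replacement, independent of $(Z,B,\beta_1,\dots,\beta_r)$. Applying (M2) to $(e,\dots,e)$ gives $\E|\alpha e|^2\leq|e|^2$. Applying it to $(e,-e,0,\dots,0)$, and using orthogonality and (M3), gives
\[
\tfrac2k\,\E|\sigma e|^2=\E|(A_1-A_2)e|^2\leq\tfrac2k|e|^2 .
\]
Thus \eqref{eq:energy} holds. As $\Law(Z)=\Phi(\delta_o)$, the laws of $(Z,B,\beta_1,\dots,\beta_r)$ for different $k$ are tight. Pass to a weak limit along a sequence of factorials $k$.

If $\rho$ is finitely supported with rational weights, then for large $k$ in this sequence it is the empirical measure of some $v\in(T_oM)^k$. The law of $(v_{\tau_1},\dots,v_{\tau_r})$ tends to $\rho^{\otimes r}$, so (M1) gives \eqref{eq:formula}. The general case follows by density, since $(\exp_o)_\#:\W_2(T_oM)\to\W_2(M)$ is continuous.
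\end{proof}

\begin{proposition}\label{drift}
In Proposition \ref{formula}, $Bv=0$ almost surely for every $v$ tangent to the factor $M_0$.
\end{proposition}

\begin{proof}
Fix $k\geq3$ and put $\ep=2/k$. We move a small mass $\ep$ around $M$ and watch the part of the image that does not follow it. For each $x\in M$, including $x=o$, choose a model $(Z^x,A^x)$ at $(o,\dots,o,x,x)\in M^k$. Define
\[
G^x=\{A^x_{k-1}=A^x_k\},\qquad\omega(x)=\Law(Z^x;G^x).
\]
For small $u\in T_xM\setminus\{0\}$, the vector $(A^x_{k-1}-A^x_k)u$ is optimal by (M1) and (M2), and symmetric by (M3). By conformality it vanishes exactly on $G^x$. So Lemma \ref{rest} gives, for any $u\neq0$,
\begin{equation}\label{eq:rest}
c\leq\Phi[o,\dots,o,\exp_xsu,\exp_x(-su)]\ \text{ for all }s\quad\Longrightarrow\quad c\leq\omega(x).
\end{equation}

\noindent\underline{Step 1.} We show that for all $x\in M$ and $w\in T_xM$,
\begin{equation}\label{eq:transport}
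\omega(\exp_xw)=\Law\big(\exp_{Z^x}(2A^x_kw);G^x\big).
\end{equation}
Let $w\neq0$ and $\gamma_t=\exp_xtw$. By (M1), the right side is dominated by $\Phi[o,\dots,o,\gamma_{1+s},\gamma_{1-s}]$ for all $s$. By \eqref{eq:rest} it is dominated by $\omega(\gamma_1)$. Thus the total mass of $\omega(x)$ is at most that of $\omega(x')$ for any $x,x'$. All these masses are therefore equal, and \eqref{eq:transport} follows.

\medskip
\noindent\underline{Step 2.} Let $D$ be the number of indices $j$ with $\beta_j\neq0$. We show that
\begin{equation}\label{eq:bulk}
\int\varphi\dd\omega(\exp_ov)=\E\big((1-\ep)^D\varphi(\exp_Z\ep Bv)\big)\qquad(v\in T_oM,\ \varphi\in C_c^\infty(N)).
\end{equation}
Denote by $c_v$ the measure defined by the right side. First use \eqref{eq:formula} with $\rho=(1-\ep)\delta_0+\frac\ep2(\delta_u+\delta_{-u})$, where $u\neq0$ is small. The vector $\eta=\sum_j\beta_jV_j$ is symmetric, and it is optimal by \eqref{eq:energy}. It vanishes exactly when $V_j=0$ for all $j$ with $\beta_j\neq0$, so $\Law(Z;\eta=0)=c_0$. Both $c_0$ and $\omega(o)$ are dominated by all the measures $\Law(\exp_Zs\eta)$. Lemma \ref{rest} and \eqref{eq:rest} now give $\omega(o)=c_0$.

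For $v\neq0$ take $\rho=(1-\ep)\delta_0+\frac\ep2(\delta_{(1+s)v}+\delta_{(1-s)v})$, which has mean $\ep v$. The right side of \eqref{eq:formula} dominates $c_v$ for every $s$, so $c_v\leq\omega(\exp_ov)$ by \eqref{eq:rest}. Both measures have the mass of $c_0$, which proves \eqref{eq:bulk}.

\medskip
\noindent\underline{Step 3.} Fix $\varphi$, and consider the linear form $\ell(v)=\E\ip{\nabla\varphi(Z)}{Bv}$. By \eqref{eq:bulk},
\[
\ell(v)=\lim_{k\to\infty}\frac1\ep\Big(\int\varphi\dd\omega(\exp_ov)-\int\varphi\dd\omega(o)\Big).
\]
Hence $\ell=h\circ\exp_o$ for a function $h$ on $M$, and $h$ is locally bounded. We claim that $h$ is affine.

Let $w\in T_xM$ be minimal with $|w|\leq d(o,x)$. Write $x=\exp_ov$ and $x':=\exp_xw=\exp_ov'$. The pairs $(o,o)$ and $(x,x')$ form a cyclically monotone set, so the vector $(A^x_{k-1}+A^x_k)w$ is optimal. By \eqref{eq:transport}, its restriction to $G^x$ gives an optimal coupling of $\omega(x)$ and $\omega(x')$. Comparing it with the coupling provided by \eqref{eq:bulk}, we get
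\[
\E\big(|2A^x_kw|^2\mathbf 1_{G^x}\big)\leq\ep^2\,\E(|Bv|+|Bv'|)^2=O(\ep^2).
\]
By \eqref{eq:transport} again, the second derivative of $t\mapsto\int\varphi\dd\omega(\exp_xtw)$ is $O(\ep^2)$, uniformly in $t$. Dividing by $\ep$ and letting $k\to\infty$ shows that $t\mapsto h(\exp_xtw)$ is affine. Every non-constant geodesic has a parametrization of this form. Being geodesically convex and locally bounded, $h$ is also continuous, and the claim follows.

\medskip
\noindent\underline{Step 4.} Let $v$ be tangent to $M_0$. By Step 3, $\E\ip{\nabla\varphi(Z)}{Bv}=0$ for every $\varphi$. Near $t=0$ the curve $\Phi(\delta_{\exp_otv})=\Law(\exp_Zt\alpha v)$ is a geodesic of speed $|v|$. Both $\alpha v$ and $\sigma v=\alpha v-Bv$ satisfy the hypothesis of Lemma \ref{velocity}(c) for this geodesic. By \eqref{eq:energy}, both equal its velocity field at $Z$. Hence $Bv=0$.
\end{proof}

If $l=0$, then $B=0$. Choosing a Borel right inverse of $\exp_o$ with values in the minimal vectors, we see from \eqref{eq:formula} that $\Phi$ is polynomial of degree at most $r$. This proves Theorem \ref{main}(b). Part (c) is the next proposition, applied with the origin of $\R^l$ moved to $w$.

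\begin{proposition}\label{freeze}
There is a polynomial isometric embedding $\Psi:\W_2(M)\to\W_2(N)$ of degree at most $r$ such that $\Psi(\mu)=\Phi(\mu)$ whenever $\bary(\mu)=0$.
\end{proposition}

\begin{proof}
Take $o=(o_0,0)$. For $\mu=(\exp_o)_\#\rho$ define
\[
\Psi(\mu)=\Law\Big(\exp_Z\sum_j\beta_jV_j\Big).
\]
Let $u_\ep=-(1-\ep)\bary(\mu)/\ep$. By \eqref{eq:formula} and Proposition \ref{drift}, $\Psi(\mu)$ is the limit in total variation of $\Phi((1-\ep)\mu+\ep\delta_{u_\ep})$ as $\ep\to0$. So it does not depend on the choice of $\rho$. As above, $\Psi$ is polynomial of degree at most $r$. It takes values in $\W_2(N)$, and it agrees with $\Phi$ when $\bary(\mu)=0$. We have to show that it is isometric.

\medskip
\noindent\underline{Step 1.} Let $x(t)$, $0\leq t\leq1$, be a geodesic of $M^k$ such that $\mu_t=[x(t)]$ is a geodesic of speed $\|\dot x\|$. By Lemma \ref{extension} there are geodesics $\mu^\ep_t\geq(1-\ep)\mu_t$ with barycenter zero at all times. The geodesics $\Phi(\mu^\ep_t)=\Psi(\mu^\ep_t)$ converge to $\Psi(\mu_t)$ in total variation. The associated random geodesics of $N$ are tight, because their endpoints are. Cyclical monotonicity of the support passes to weak limits. So $\Psi(\mu_t)$ is a geodesic by (F1) and (F2). It remains to find its speed.

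\medskip
\noindent\underline{Step 2.} Suppose that $\rho\neq\delta_0$ is concentrated on minimal vectors, and put $\rho'=\frac12\rho+\frac12\delta_{-\bary(\mu)}$. By conformality and \eqref{eq:energy}, $\E|\sigma v|^2=c|v|^2$ with $c\leq1$. For samples $V_j$ of $\rho'$ we have $\E|\sum_j\beta_jV_j|^2=c\int|v|^2\dd\rho'$. Since $\Phi$ is isometric, $c=1$ and this vector is optimal. Conditioning on the event that all samples are drawn from $\rho$, we obtain
\begin{equation}\label{eq:radial}
\dwt(\Psi(\delta_o),\Psi(\mu))=\dwt(\delta_o,\mu).
\end{equation}

\noindent\underline{Step 3.} The map $F(x)=\Psi[x]$ on $\Conf_k(M)$ is locally bounded and sends short geodesics to geodesics, so it is locally Lipschitz. By Lemma \ref{linear}, the squared speed $Q(v)$ of $t\mapsto F(\exp_xtv)$ is a locally bounded field of quadratic forms. We show that $Q$ is parallel, following an idea of Ohta \cite{O} and Lytchak \cite{Ly}.

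Let $u,v$ be unit vectors at $x$. Put $x'=\exp_x\ep u$, $t=\ep^{1/3}$ and $y_\pm=\exp_x(\pm tv)$, and let $P$ be the parallel transport from $x$ to $x'$. Then $\exp_{x'}^{-1}y_\pm=P(\pm tv-\ep u)+O(\ep t^2)$. The triangle inequality gives
\[
2t^2Q(v)=\tfrac12\dwt^2(F(y_-),F(y_+))\leq Q(\exp_{x'}^{-1}y_+)+Q(\exp_{x'}^{-1}y_-)=2t^2Q(Pv)+O(\ep^2).
\]
Exchanging $x$ and $x'$, we get $|Q(v)-Q(Pv)|=O(\ep^{4/3})$, locally uniformly. Hence $Q$ is parallel.

For $v\in\Conf_k(T_oM)$, transport the form $Q-\|\cdot\|^2$ to $(o,\dots,o)$ along a short initial piece of the geodesic $t\mapsto\exp tv$. The resulting form vanishes on $v$ by \eqref{eq:radial}. It does not depend on $v$: two such geodesics are joined by the paths $\exp(t\,c(\cdot))$, where $c$ is a fixed path in $\Conf_k(T_oM)$, and the holonomy of the resulting loops tends to the identity as $t\to0$. So this form is zero. As $\Conf_k(M)$ is connected, $Q=\|\cdot\|^2$ everywhere.

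With Step 1, this shows that $\Psi$ preserves the distance of $[x]$ and $[y]$ for all $x,y\in\Conf_k(M)$. Every $\rho\in\W_2(T_oM)$ is a limit, as $k\to\infty$, of empirical measures of $k$ vectors with distinct images under $\exp_o$. The formula defining $\Psi$ is weakly continuous in $\rho$, so $\Psi$ is isometric on $\W_2(M)$ by density.
\end{proof}

\section{Fibrations and coverings: Proofs of Theorems \ref{fibration} and \ref{covering}}

Let $\Phi$ be a polynomial isometric embedding, and put $K(x)=\Phi(\delta_x)$ and $F_x=\supp K(x)$. At every base point $o$, formula \eqref{eq:formula} holds with $B=0$. For $p\neq2$ this is Proposition \ref{formula-p} together with affinity, and there is a single term $\beta=\sigma$. For $p=2$, apply \eqref{eq:formula} to measures $(1-\ep)\rho+\ep\delta_u$ of mean zero, and use the continuity of polynomial maps in total variation.

Let $T_xv$ be the velocity field of $t\mapsto K(\exp_xtv)$. By Lemma \ref{velocity}(c), $T_ov(Z)=\sigma v$. By continuity, $v\mapsto T_xv(z)$ is then a conformal linear map for every $x\in M$ and every $z\in F_x$. Denote its ratio by $\lambda(x,z)$, so that $\int\lambda(x,\cdot)^p\dd K(x)=1$. For $v\in T_xM$ put
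\[
H_v(z)=\exp_z\big(T_xv(z)\big)\qquad(z\in F_x).
\]
By Lemma \ref{continuation}, $H_v$ is a homeomorphism of $F_x$ onto $F_{\exp_xv}$ that carries $K(x)$ to $K(\exp_xv)$. If $x_t=\exp_xtv$, then the curve $z_t=H_{tv}(z)$ has velocity $T_{x_t}\dot x_t(z_t)$. Hence $H_v$ preserves $\lambda$, and its inverse is the map associated with the reversed geodesic.

Thus broken geodesics of $M$ can be lifted. The sets of pairs $(x,z)$, $z\in F_x$, that are joined by such lifts will be called \emph{leaves}. The function $\lambda$ is constant on each leaf.

\begin{lemma}\label{leaf}
If $(x,z)$ and $(x',z')$ lie on the same leaf, then $\lambda\,d(x,x')\leq d(z,z')$.
\end{lemma}

\begin{proof}
Take $o=x'$. If $\rho$ is concentrated on finitely many minimal vectors, then $\sum_j\beta_jV_j$ is optimal. For $v\in\supp\rho$, all the $V_j$ equal $v$ with positive probability. It follows that the set
\[
C=\{(y,H_v(y)):y\in F_o,\ v\in T_oM\text{ minimal}\}
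\]
is cyclically monotone, and that $d(y,H_v(y))=\lambda(o,y)|v|$ for these pairs. Let $b$ be the function on its second projection given by (F1).

Let $(x_t,z_t)$, $0\leq t\leq1$, be a lifted broken geodesic from $(o,z')$ to $(x,z)$. Choose minimal vectors $u_t\in T_{x_t}M$ with $\exp_{x_t}u_t=o$, and put $y_t=H_{u_t}(z_t)$. Then $(y_t,z_t)\in C$ and $y_0=z'$, so
\begin{equation}\label{eq:barrier}
b(z_s)-b(z_t)\leq d^p(y_t,z_s)-d^p(y_t,z_t)\qquad(0\leq s,t\leq1).
\end{equation}
In particular $t\mapsto b(z_t)$ is Lipschitz. Let $s\to t$ from both sides in \eqref{eq:barrier}, and use \eqref{eq:first} and conformality. For almost every $t$ we obtain
\[
\frac{\mathrm d}{\mathrm dt}b(z_t)=-p\lambda^p\ip{|u_t|^{p-2}u_t}{\dot x_t}=\lambda^p\frac{\mathrm d}{\mathrm dt}d^p(o,x_t),
\]
where the second equality follows in the same way from \eqref{eq:first} on $M$. Integrating, and using \eqref{eq:barrier} with $s=1$ and $t=0$, we get $\lambda^pd^p(o,x)=b(z)-b(z')\leq d^p(z',z)$.
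\end{proof}

If $\lambda>0$ on a leaf, then by the lemma its closure is $\{(\pi(z),z):z\in E\}$, where $E\subseteq N$ is closed and $\pi:E\to M$ is $\lambda^{-1}$-Lipschitz. It remains to put measures on the fibers.

\begin{proof}[Proof of Theorem \ref{fibration}]
One implication was explained in the introduction. For the other, rescale $M$ so that the given map is isometric. By Theorem \ref{main} there is then a polynomial isometric embedding $\Phi$, and we use the notation above.

Lifts of closed broken geodesics at $o$ form a group $G$ of homeomorphisms of $F_o$ that preserve $K(o)$. Let $(O_j)$ be a countable base of $F_o$, and let $\Theta(z)\in\{0,1\}^{\mathbb N}$ record which $O_j$ meet the orbit $Gz$. The map $\Theta$ is Borel and $G$-invariant, and each of its fibers lies in a single orbit closure. Disintegrate $K(o)=\int\kappa^\theta_o\dd P(\theta)$ with respect to $\Theta$.

Since $F_o$ is closed in $N$, the group $G$ has a countable subset that is dense for locally uniform convergence. By the uniqueness of disintegration, almost every $\kappa_o^\theta$ is invariant under this subset, and hence under $G$. Almost every $\kappa_o^\theta$ also has finite $p$-th moment. Transporting it along broken geodesics therefore gives well defined measures $\kappa_x^\theta$, with $K(x)=\int\kappa^\theta_x\dd P(\theta)$.

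For fixed $\theta$, the sets $\{x\}\times\supp\kappa_x^\theta$ lie in the closure of one leaf, and $\lambda$ has a constant value $\lambda_\theta$ on them. Transport along a minimizing geodesic gives $\dwp(\kappa^\theta_x,\kappa^\theta_y)\leq\lambda_\theta\,d(x,y)$. If $\lambda_\theta=0$, then $\kappa^\theta_x$ does not depend on $x$. If $\lambda_\theta>0$, then Lemma \ref{leaf} shows that we have a measured fibration. The second case occurs because $\int\lambda_\theta^p\dd P=1$. Finally, if $\Phi$ is affine, then $\Phi(\mu)=\iint\kappa_x^\theta\dd\mu(x)\dd P(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covering}]
The listed maps are isometric. For $p=2$ this follows from \eqref{eq:split}, because the coordinates of $x\mapsto\bary(\pi^*\delta_x)$ are affine functions, so that $\bary(\pi^*\mu)$ depends only on $\bary(\mu)$. Conversely, let $\Phi$ be an isometric embedding. Here $r=1$.

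\medskip
\noindent\underline{Step 1.} Suppose that $\Phi$ is affine. Take a leaf $L$ with $\lambda>0$, and its map $\pi$. For $(x,z)\in L$, the map $v\mapsto T_xv(z)$ is invertible, and $\pi(\exp_zT_xv(z))=\exp_xv$. Since $\exp_z$ is onto, $L$ projects onto $N$. The same identity shows that $\pi:N\to M$ is a local homothety. As $N$ is complete, $\pi$ is a covering.

We claim that $L$ is the only leaf. Otherwise there is $z\in F_{x'}$ with $x'\neq x:=\pi(z)$. For $v\in T_xM\setminus\{0\}$ and small $|t|$, the curve
\[
\Phi[x',\exp_xtv]=\tfrac12K(x')+\tfrac12K(\exp_xtv)
\]
is a geodesic. By Lemma \ref{velocity}(c) and continuity, its velocity field is zero on $F_{x'}$ and equals $T_xv$ on $F_x$. This is impossible at $z\in F_x\cap F_{x'}$.

Hence $F_x=\pi^{-1}(x)$ and $\lambda=1$. The probability measure $K(x)$ on this discrete fiber is invariant under a transitive group. So the fiber is finite, $K(x)$ is uniform, and $\Phi=\pi^*$. By Theorem \ref{main}, this settles all cases except $p=2$, $l>0$.

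\medskip
\noindent\underline{Step 2.} Let $p=2$ and $l>0$. By Theorem \ref{main}(c) and Step 1, $\Phi_w=\pi_w^*$ for finite Riemannian coverings $\pi_w$. Fix $w\in\R^l$, and put $\pi=\pi_0$ and $f_t(y)=\pi_{tw}(y)-tw$. Then $\Phi(\mu+tw)=f_t^*\mu$ whenever $\bary(\mu)=0$.

Compare this with \eqref{eq:formula} at $o=(o_0,0)$, for $\mu=(1-\ep)\delta_{\exp_ov}+\ep\delta_u$ with $u\in\R^l$ chosen so that $\bary(\mu)=0$. Letting $\ep\to0$, we obtain
\[
f_t\big(\exp_z(t\alpha w+\beta v)\big)=\exp_ov\qquad(t\in\R,\ v\in T_oM)
\]
for any fixed point $(z,\alpha,\beta)$ in the support of the law of $(Z,\alpha,\beta_1)$. In particular $\beta$ is invertible, and near $z$ the maps $f_t$ depend smoothly on small $t$. A local isometry is determined through the exponential map by its value and differential at $z$. So the $f_t$ depend smoothly on $t$ on all of $N$. Thus $X=-(\mathrm d\pi)^{-1}\partial_tf_t|_{t=0}$ is a Killing field on $N$, and $X(z)=\alpha w$.

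Let $\mu$ be finitely supported with $\bary(\mu)=0$, and let $\xi$ be the velocity field of the geodesic $t\mapsto\Phi(\mu+tw)$. For $y\in\supp\pi^*\mu$, the continuous curve $f_t(\exp_yt\xi(y))$ stays in the finite set $\supp\mu$. So it is constant, and $\xi(y)=X(y)$. Every finite subset of $N$ lies in such a support. Hence the geodesics $\exp_ytX(y)$, $|t|\leq1$, $y\in N$, are minimizing and their endpoints form a cyclically monotone set.

By (F2), $(\exp tX)_\#\nu$ is a geodesic for any $\nu\in\W_2(N)$ with $X\in L^2(\nu)$. Taking $\nu$ of full support, Lemma \ref{velocity}(b) shows that $X$ is a gradient. A Killing gradient field is parallel, and its potential is affine. So $X$ is a constant vector $Rw$ of the Euclidean factor of $N$, and $R$ is linear because $X(z)=\alpha w$. We have shown that $\Phi(\mu+w)=\pi^*\mu+Rw$ for finitely supported $\mu$ of barycenter zero. This forces $|Rw|=|w|$, and the theorem follows by density.
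\end{proof}

\begin{remark}
The existence of a measured fibration does not imply that $M$ itself embeds into $N$. Let $f$ be a smooth convex function with $f(t)=t$ near zero and $f(t)=2t-1$ for $t\geq2$. Then $N=(\R^4,\ \mathrm dt^2+f(t)^2g_{S^3})$ is a Hadamard manifold. Let $h:S^3\to S^2$ be the Hopf map between unit spheres. The map $(t,\theta)\mapsto(t-\frac12)_+h(\theta)\in\R^3$ is $1$-Lipschitz. On $\{t>2\}$ it is a Riemannian submersion whose fibers are the orbits of an isometric circle action. Over the plane $\{x_3=2\}$, with uniform measures on the circles, it is a measured fibration of ratio one. So $\W_p(\R^2)$ embeds isometrically into $\W_p(N)$.

On the other hand, $N$ contains no flat plane. On $\{t>2\}$ only tangent planes containing $\partial_t$ have zero curvature. A flat plane would therefore pass through the origin, and would carry the non-flat metric $\mathrm dt^2+f(t)^2\mathrm d\theta^2$. Bertrand and Kloeckner \cite{BK1} expected $\W_2(X)$ and $X$ to have equal rank for most, and perhaps all, Hadamard spaces $X$. This example shows that there are smooth exceptions.
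\end{remark}

\section{Euclidean spaces: Proof of Theorem \ref{euclid}}

\noindent\underline{Step 1.} Let $p=2$ and let $\Phi$ be an isometric embedding. By Proposition \ref{formula} with $o=0$,
\[
\Phi(\mu)=\Law\Big(Z+B\bary(\mu)+\sum_j\beta_jX_j\Big).
\]
Let $(X_j,Y_j)$ be independent copies of an optimal coupling of $\mu$ and $\mu'$, and put $u=\bary(\mu)-\bary(\mu')$. They induce a coupling of $\Phi(\mu)$ and $\Phi(\mu')$. By \eqref{eq:energy}, its cost satisfies
\begin{equation}\label{eq:lift}
\E|\alpha u|^2+\sum_j\E|\beta_j(X_j-Y_j-u)|^2\leq|u|^2+\E|X_1-Y_1-u|^2=\dwt^2(\mu,\mu').
\end{equation}
So the induced coupling is optimal, and its support is monotone.

Let $(z,B,\beta)$ and $(z',B',\beta')$ now denote two points in the support of the law of the random data, and put $\zeta=z-z'$. Suppose that the pairs $(x_j,y_j)$ and $(x'_j,y'_j)$, $1\leq j\leq r$, together form a cyclically monotone set. By Lemma \ref{extension}, for all $w,w'\in\R^n$ we have
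\[
\Big\langle\zeta+(B-B')w+\sum_j(\beta_jx_j-\beta'_jx'_j),\ \zeta+(B-B')w'+\sum_j(\beta_jy_j-\beta'_jy'_j)\Big\rangle\geq0 .
\]
We make four choices, and in each we let the scale of the chosen vectors tend to infinity.
\begin{itemize}
\item All pairs are $(0,0)$, and $w'=-w$. This gives $B=B'$.
\item All pairs are $(x,-x)$. This gives $\sum_j\beta_j=\sum_j\beta'_j$.
\item One $y_j$ is arbitrary and all other points are zero. This gives $\beta_j^T\zeta=0$.
\item $x_i=e$ and $y'_j=f$ with $\ip{e}{f}\leq0$, and all other points are zero. This gives $\ip{\beta_ie}{\beta'_jf}\leq0$.
\end{itemize}
In the last case, using $\pm f\perp e$ shows that $\beta_i^T\beta'_j$ is a multiple of the identity, and $f=-e$ shows that the multiple is non-negative. Thus the maps $\beta_j$ occurring in the support form an acute set, (iii) holds, and $R:=\alpha$ and $U:=\sigma$ are deterministic. Since equality holds in \eqref{eq:lift} for all $\mu,\mu'$, both are isometric. This proves \eqref{eq:euclid}.

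\medskip
\noindent\underline{Step 2.} Conversely, let $\Phi$ be given by \eqref{eq:euclid}. The barycenter of $\Phi(\mu)$ is $\E Z+R\bary(\mu)$. By \eqref{eq:split} it suffices to consider $\mu,\mu'$ of barycenter zero. The computation \eqref{eq:lift} shows that $\Phi$ is $1$-Lipschitz.

By the gluing lemma, any coupling of $\Phi(\mu)$ and $\Phi(\mu')$ can be realized as
\[
\Big(Z+\sum_i\beta_iX_i,\ Z'+\sum_j\beta'_jY_j\Big),
\]
where each of the collections $(Z,\beta,X)$ and $(Z',\beta',Y)$ has the law prescribed in the theorem. Write $\beta_i^T\beta'_j=c_{ij}\,\mathrm{Id}$ with $c_{ij}\geq0$. By (ii), $\sum_jc_{ij}$ is the squared ratio of $\beta_i$, and $\sum_ic_{ij}$ is the squared ratio of $\beta'_j$. Each family of squared ratios sums to one. Therefore $\E\sum_{i,j}c_{ij}\delta_{(X_i,Y_j)}$ is a coupling of $\mu$ and $\mu'$. By (iii), $Z-Z'$ is orthogonal to the ranges of all maps in $\mathcal C$. So the cost of the given coupling is at least
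\[
\E\Big|\sum_i\beta_iX_i-\sum_j\beta'_jY_j\Big|^2=\E\sum_{i,j}c_{ij}|X_i-Y_j|^2\geq\dwt^2(\mu,\mu').
\]

\noindent\underline{Step 3.} Let $p\neq2$. The listed maps are pull-backs by measured fibrations of ratio one, so they are isometric. Conversely, Theorem \ref{main}(a) and Proposition \ref{formula-p} give $\Phi(\mu)=\Law(Z+\beta X)$, with $\E|\beta v|^p=|v|^p$. As in Step 1, optimal couplings induce optimal couplings. Take two points $(z,\beta)$ and $(z',\beta')$ in the support, and put $\zeta=z-z'$.

The coupling of $\delta_x$ and $\delta_{-x}$ gives
\[
|2\beta x|^p+|2\beta'x|^p\leq|\beta x+\beta'x+\zeta|^p+|\beta x+\beta'x-\zeta|^p .
\]
Scaling $x$ to infinity and using strict convexity, we get $\beta=\beta'$. So $\beta$ is a fixed linear isometric embedding $U$. The coupling of $\delta_0$ and $\frac12(\delta_0+\delta_y)$ gives $|Uy|^p\leq|Uy+\zeta|^p+|\zeta|^p$. Scaling $\pm y$ to infinity, we get $\zeta\perp Uy$. Thus $Z$ takes values in a translate of the orthogonal complement of $U(\R^n)$, and $\Phi$ has the stated form. \qed

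\begin{remark}
Theorem \ref{euclid} contains more than tensor powers. Let $P_1,\dots,P_k$ be the rank one projections onto a random orthonormal basis of $\R^k$. Put $\beta_j(x)=k^{-1/2}(x^1P_j,\dots,x^nP_j)$, an $n$-tuple of symmetric matrices with the Hilbert--Schmidt norm. These maps lie in an acute set, since $\operatorname{tr}(PP')\geq0$ for orthogonal projections $P,P'$. Taking $Z=0$ and $R=U$, we get an isometric embedding that sends $\mu$ to the law of $n$ commuting random matrices whose joint eigenvalues are, up to scale, independent samples of $\mu$. In this example, Step 2 is the argument of Hoffman and Wielandt \cite{HW}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSTV} Z. M. Balogh, E. Str\"oher, T. Titkos, D. Virosztek, \emph{A generic $p$-Wasserstein space is isometrically rigid}, arXiv:2611.19372.

\bibitem{BTV} Z. M. Balogh, T. Titkos, D. Virosztek, \emph{Isometries and isometric embeddings of Wasserstein spaces over the Heisenberg group}, Rev. Mat. Iberoam. 41 (2025), 2055--2084.

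\bibitem{BK1} J. Bertrand, B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Hadamard spaces}, J. Topol. Anal. 4 (2012); arXiv:1010.0590.

\bibitem{BK2} J. Bertrand, B. Kloeckner, \emph{A geometric study of Wasserstein spaces: isometric rigidity in negative curvature}, Int. Math. Res. Not. (2016); arXiv:1404.1734.

\bibitem{CGKS} M. Che, F. Galaz-Garc\'ia, M. Kerin, J. Santos-Rodr\'iguez, \emph{Isometric rigidity of metric constructions with respect to Wasserstein spaces}, arXiv:2410.14648.

\bibitem{GKMS} F. Galaz-Garc\'ia, M. Kell, A. Mondino, G. Sosa, \emph{On quotients of spaces with Ricci curvature bounded below}, J. Funct. Anal. 275 (2018); arXiv:1704.05428.

\bibitem{GTV0} G. P. Geh\'er, T. Titkos, D. Virosztek, \emph{On isometric embeddings of Wasserstein spaces -- the discrete case}, J. Math. Anal. Appl. 480 (2019); arXiv:1809.01101.

\bibitem{GTV1} G. P. Geh\'er, T. Titkos, D. Virosztek, \emph{Isometric study of Wasserstein spaces -- the real line}, Trans. Amer. Math. Soc. 373 (2020); arXiv:2002.00859.

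\bibitem{GTV2} G. P. Geh\'er, T. Titkos, D. Virosztek, \emph{The isometry group of Wasserstein spaces: the Hilbertian case}, J. Lond. Math. Soc. 106 (2022); arXiv:2102.02037.

\bibitem{G} N. Gigli, \emph{On the inverse implication of Brenier--McCann theorems and the structure of $(\mathcal P_2(M),W_2)$}, Methods Appl. Anal. 18 (2011), 127--158.

\bibitem{HW} A. J. Hoffman, H. W. Wielandt, \emph{The variation of the spectrum of a normal matrix}, Duke Math. J. 20 (1953), 37--39.

\bibitem{I} N. Innami, \emph{Splitting theorems of Riemannian manifolds}, Compositio Math. 47 (1982), 237--247.

\bibitem{Ka} O. Kallenberg, \emph{Probabilistic symmetries and invariance principles}, Springer, 2005.

\bibitem{Kaz} D. Kazukawa, \emph{Convergence of energy functionals and stability of lower bounds of Ricci curvature via metric measure foliation}, arXiv:1804.00407.

\bibitem{K} B. Kloeckner, \emph{A geometric study of Wasserstein spaces: Euclidean spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 297--323.

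\bibitem{La} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. 8 (1958), 459--466.

\bibitem{L} D. Lenze, \emph{Rigidity of Wasserstein spaces over Riemannian manifolds}, arXiv:2606.21986.

\bibitem{LV} J. Lott, C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009), 903--991.

\bibitem{Ly} A. Lytchak, \emph{Affine images of Riemannian manifolds}, Math. Z. 270 (2012), 809--817.

\bibitem{O} S. Ohta, \emph{Totally geodesic maps into metric spaces}, Math. Z. 244 (2003), 47--65.

\bibitem{SR} J. Santos-Rodr\'iguez, \emph{Isometric rigidity of compact Wasserstein spaces}, arXiv:2102.08725.

\bibitem{V} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
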